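# Two-Species Annihilation with Drift: A Plateau in the Concentration-Decay Exponent

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** We study the driven reaction $A+B\to A$ or $B$ with hard-core exclusion, in which the hopping particle survives with probability $p$. Simulations have suggested that the decay exponent varies continuously with $p$ and reaches $1/2$ only at $p=1$. We prove that the concentration is of order $t^{-1/2}$, and that the mean number of particles per domain stays bounded, on a whole interval $p_0\le p\le1$. We also prove that for $p=1/2$ the concentration is not $o(t^{-1/3})$. The decay law therefore does depend on $p$, but the exponent has a plateau, and the model has a phase transition.

PACS: 82.20.Mj, 05.70.Ln, 02.50.–r

&nbsp;

In one dimension, fluctuations govern the decay of diffusion-limited reactions. For $A+B\to0$ with equal initial concentrations, the species segregate and the concentration falls as $t^{-1/4}$ [1,2]. With a common drift and hard-core exclusion, simulations and a Burgers-equation argument give $t^{-1/3}$ [3–5]. The same exponent has recently been observed with nonlinear hopping in place of exclusion [6].

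A variant in which one reactant survives was introduced by ben-Avraham, Privman and Zhong [7]. Its parameter is the persistence $p$, the survival probability of the hopping particle. Their estimates of the decay exponent $\alpha$ rise from $0.266$ at $p=0$ to $0.499$ at $p=1$. They inferred growing domains and nontrivial exponents for every $p<1$, with $p=1$ an exceptional point. Lee and Privman [8] reported similar behavior for three species. Both papers note that a slow crossover might imitate these findings. We know of no earlier proof of the decay law for any $p$, or of its dependence on $p$.

Here we prove that the exponent is exactly $1/2$ on an interval of values of $p$, and that it is not $1/2$ at $p=1/2$. This confirms the nonuniversality seen in [7], and corrects the picture proposed there near $p=1$.

Each site of $\mathbb Z$ is empty or holds one particle, and has a Poisson clock of rate one. When the clock of an occupied site rings, the particle tries to step to the right:

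$$
A0\to0A,\qquad AA\to AA,\qquad AB\to\begin{cases}0A&\text{prob. }p,\\ 0B&\text{prob. }1-p,\end{cases}\tag{1}
$$

and likewise with $A$ and $B$ exchanged. Every ring carries an independent mark, which selects the survivor if a reaction occurs. We call a reaction won by the target an *upset*. The same clocks and marks drive all initial states [9].

Initially the sites are occupied independently with probability $\rho\in(0,1]$. Every site receives an independent fair sign, which gives the species ($A=+1$, $B=-1$) if the site is occupied.

A *domain* is a maximal string of consecutive like particles, and a *wall* is the site of its rightmost particle. Let $c(t)$ and $w(t)$ be the concentrations of particles and of walls. The mean domain length is $\langle L\rangle=1/w$, and the mean number of particles per domain is $\langle n\rangle=c/w$.

**Theorem 1.** *There are absolute constants $p_0<1$ and $\kappa_1,\kappa_2>0$ such that, for all $p\in[p_0,1]$, $\rho\in(0,1]$ and $t\ge0$,*

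$$
\frac{\kappa_1}{\sqrt{t+\rho^{-2}}}\le w(t)\le c(t)\le\frac{\kappa_2}{\sqrt{t+\rho^{-2}}}.\tag{2}
$$

*Moreover, the domain of the first particle at or to the right of the origin has more than $r$ particles with probability at most $\kappa_2e^{-\kappa_1r}$.*

**Theorem 2.** *For $p=1/2$ and every $\rho\in(0,1]$, $\ \limsup_{t\to\infty}t^{1/3}c(t)>0$.*

Table 1 compares these results with the simulations.

We treat $p$ near $1$ first. The mechanism is a quantitative form of the "catching up" argument given for $p=1$ in [7]. Without upsets, the walls move as in a voter model and keep the domains small. A large domain can get past a wall only through an upset, which typically costs about $1/(1-p)$ reactions. This loss outweighs what the domain gains.

We use the standard voter duality [9], and a multiscale Peierls argument in the tradition of Toom and Gács [10,11]. Results on local perturbations of the voter model, such as [12], do not apply. An upset acts over an unbounded distance, and the rate of upsets depends on particles that the voter variables do not record.

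A *free path* steps from $x$ to $x+1$ whenever the clock at $x$ rings. A *backward path* runs back in time, stepping from $x+1$ to $x$ whenever it meets a ring at $x$. "Behind" means to the left. Let $\sigma_t(x)$ be the species of the first particle at or to the right of $x$, so that $x$ is a wall exactly when $\sigma_t(x)\ne\sigma_t(x+1)$. The following facts are checked one ring at a time.

- **(F1)** A particle or free path that is on or behind a free path remains so.
- **(F2)** A free path that starts on an occupied site stays on occupied sites.
- **(F3)** Backward paths do not cross. For a backward path $\lambda$ and a free path $\Gamma$, the relation $\lambda\le\Gamma$ holds at all common times or at none.
- **(F4)** A ring at $x$ that is not an upset replaces $\sigma(x+1)$ by $\sigma(x)$ and changes no other value of $\sigma$. We call this the *voter rule*. An upset at $x$ changes $\sigma(y)$ only if $y\le x$ and $[y,x)$ is empty.

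We shall choose absolute constants $K$, $b$, $k$, in this order, with $K\ge200$ and $b$ multiples of $100$. Set

$$
u=\lceil1/\rho\rceil,\quad t_j=u^2(K^{2j}-1),\quad \ell_j=buK^j,\quad M=2k,\quad G=100K^2M.\tag{3}
$$

The *abscissa* of site $x$ at time $t$ is $x-t$. A *cell* of level $j\ge0$ is an interval of abscissae $C=[i\ell_j,(i+1)\ell_j)$. Write $C[\theta]=(i+\theta)\ell_j$, and let $C[\theta,\theta']$ be the half-open interval from $C[\theta]$ to $C[\theta']$.

For $j\ge1$, the cell contains $K$ *children* of level $j-1$. Its *box* consists of the space-time points with abscissa in $C$ and time in $(t_{j-1},t_j]$. Put $h=\ell_{j-1}/100$. At time $t_{j-1}$ we start two auxiliary systems, driven by the same clocks:

- the *guides* of $C$, which are the free paths from the abscissae $C[-2],\,C[-2]+h,\dots,C[2]$;
- $k$ like *test particles*, alone on the lattice, at the abscissae $C[1],\,C[1]-1,\dots,C[1]-k+1$.

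The cell is *regular* if

- **(R1)** up to time $t_j$, each guide stays within $h$ of its initial abscissa;
- **(R2)** at time $t_j$, the last test particle has abscissa less than $C[-1]$.

Under (R1), a free or backward path starting in $C[-1,1]$ is trapped between consecutive guides. Its abscissa therefore varies by at most $3h$ during $[t_{j-1},t_j]$.

For a child $E$ of $C$, let $\lambda_E$ be the backward path from abscissa $E[0.4]$ at time $t_j$. The *sample* of $E$ is the value of $\sigma$ on this path at time $t_{j-1}$. Under (R1), $\lambda_E$ stays between $E[0.37]$ and $E[0.43]$.

A cell of level $0$ is *clean* if it initially has a particle in $C[0.45,0.5]$. A cell of level $j\ge1$ is *clean* if

1. at most three of its children are not clean;
2. it is regular;
3. there is no upset in its box;
4. two clean children in $C[0.6,0.7]$ have different samples.

All other cells are *dirty*. Exchanging $A$ and $B$ everywhere does not change which cells are clean.

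**Lemma 1.** *Let $C$ be a clean cell of level $j$.*

*(a) At time $t_j$ there is a particle in $C[0.45,0.5]$.*

*(b) If $j\ge1$, there is a free path in $C[0.6,0.7]$ that is a wall throughout $[t_{j-1},t_j]$. We call it the barrier of $C$. During this time, a particle ahead of the barrier stays ahead of it or dies.*

*(c) If $j\ge1$, the left neighbor of $C$ holds at most $M$ particles at time $t_j$.*

*Proof.* (a) We use induction on $j$. Some child in $C[0.46,0.49]$ is clean, and so holds a particle at time $t_{j-1}$. Follow the free path from this particle, and use (F2) and (R1).

(b) In the same way, a clean child in $C[0.8,0.9]$ yields an occupied free path that stays in $C[0.79,0.91]$. By (F4), this path shields $C[0.5,0.75]$ from upsets to the right of the box. Upsets to the left of the box have no effect there, and there are none inside. So $\sigma$ obeys the voter rule in $C[0.5,0.75]$, and is constant along backward paths in this zone.

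Let $\lambda_1<\lambda_2$ be the backward paths of the two children in condition 4. They carry different values of $\sigma$, so there is a wall in $[\lambda_1,\lambda_2)$ at time $t_j$. Under the voter rule, just after a ring at $x$ there is no wall at $x$. A wall at $x+1$ just after the ring requires a wall at $x$ or $x+1$ just before it. Our wall can thus be traced back along a free path, which stays in $[\lambda_1,\lambda_2)$ by (F3).

When the clock on this path rings, the next site is empty or holds an unlike particle. By condition 3, such a particle dies.

(c) Otherwise the left neighbor holds $k$ like particles at time $t_j$. Label them $z_1>\dots>z_k$, and label the test particles $y_1>\dots>y_k$. By (b), the $z_i$ started on or behind the barrier, so $z_i\le y_i$ at time $t_{j-1}$.

These inequalities persist. Indeed, if $z_i=y_i$ and $y_i$ is blocked, then $z_i<z_{i-1}\le y_{i-1}=z_i+1$, so $z_i$ is blocked too. Now (R2) puts $z_k$ to the left of $C[-1]$ at time $t_j$, a contradiction. ∎

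The next lemma says that clean cells block the flow of information.

**Lemma 2.** *Let $C\le C'$ be cells of level $j$ that are clean for each of two initial states, under the same clocks and marks. If the initial states agree on $[C[0],C'[1])$, then the states at time $t_j$ agree on the abscissae $[C[0.3],C'[0.5])$.*

*Proof.* The case $j=0$ is trivial. For $j\ge1$, each of the two cells has at most six children that are dirty for one state or the other. Choose children $E\subset C[0.1,0.2]$ and $E'\subset C'[0.8,0.9]$ that are clean for both.

By induction, the states at time $t_{j-1}$ agree on $[E[0.3],E'[0.5])$. This interval contains a particle in $E'$, so the two fields $\sigma$ agree on $C'[0.6,0.7]$ at that time. Both obey the voter rule there. They therefore agree up to time $t_j$ between the paths $\lambda_1,\lambda_2$ used to construct the barrier $\Gamma$ of $C'$ for the first state. Hence $\Gamma$ is a wall of the same species in both systems.

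Let $g$ be the guide started at $C[0.25]$. The states agree on $(g,\Gamma]$ at time $t_{j-1}$, and each ring preserves this agreement:

- A ring at $g$ affects only sites outside the new interval.
- A ring strictly between $g$ and $\Gamma$ acts identically in both systems.
- A ring at $\Gamma$ advances the wall particle in both systems, since that particle is not blocked and there is no upset.

Other rings do not affect the interval. At time $t_j$, the interval contains $[C[0.3],C'[0.5])$. ∎

We can now attach to each cell $E$ a sign $\chi_E$ that depends only on the initial signs inside $E$. Fix the clocks, the marks, the occupied sites, and the signs in $E$. Suppose that the parent of $E$ is regular, and that some choice of the signs outside $E$ makes $E$ clean. By Lemmas 1(a) and 2, all such choices give the same sample, and we call it $\chi_E$. In all other cases, let $\chi_E$ be the sign of the leftmost site of $E$.

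Two properties follow. Reversing the signs in $E$ reverses $\chi_E$. If $E$ is clean and its parent is regular, then $\chi_E$ is the actual sample of $E$.

We distinguish three kinds of defect of a cell $C$.

- *Clock defect:* $C$ is a dirty cell of level $0$, or a cell of higher level that is not regular.
- *Sign defect:* all but at most three of the $\chi_E$, for children $E\subset C[0.6,0.7]$, are equal.
- *Mark defect:* one of the first $G$ reactions in the box of $C$ is an upset.

The definitions give the following alternative:

$$
\text{a dirty cell has a defect, or at least four dirty children, or more than }G\text{ reactions in its box.}\tag{4}
$$

**Lemma 3.** *Let $\varepsilon=[256K(6K)^4]^{-6}$. We can choose $K,b,k$ and $p_0<1$ so that, for all $p\ge p_0$, all $\rho$ and all $m\ge1$:*

*(a) for each kind of defect, any $m$ given cells all have it with probability at most $\varepsilon^m$;*

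*(b) any $10Km$ given cells of level $0$ initially hold more than $10KMm$ particles with probability at most $\varepsilon^m$.*

*Proof.* *Sign defects.* Choose $K$ so that $K^32^{-K/10}\le\varepsilon$, and condition on everything except the signs. Reversing the signs in one cell $E$ of level $j-1$ preserves the measure and reverses $\chi_E$. It leaves the other $\chi$'s of that level unchanged. It also leaves unchanged the sign defect of every cell of level at most $j-1$, because such a cell lies inside $E$ or is disjoint from it.

Given those defects, the $\chi$'s of level $j-1$ are therefore independent fair signs. By induction on $j$, all sign defects are independent. Each has probability at most $K^32^{-K/10}$.

*Clock defects.* A cell of level $0$ is dirty with probability at most $e^{-b/20}$. For $j\ge1$, put $T=t_j-t_{j-1}$. By Kolmogorov's inequality, (R1) fails with probability at most

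$$(400K+1)\,T/h^2\le(400K+1)\,10^4K^2/b^2.$$

Choose $b$ so that both bounds are at most $\varepsilon^6/2$.

For (R2) we need a weak form of the known $\sqrt{kT}$ lag of the $k$th particle in a queue [13]. Let $Y$ be the final abscissa of the last test particle, minus $C[1]$. Since $2\ell_j\le3b\sqrt T$, it suffices to show that $P(Y\ge-3b\sqrt T)\to0$ as $k\to\infty$, uniformly in $T$.

If $T\le k$, then $Y\le-(k-1)+N-T$ with $N$ Poisson of mean $T$, and Chebyshev's inequality applies.

If $T>k$, divide the time interval into $k-1$ parts of length $\tau=T/(k-1)$. Let $N_i,N_i'$ count the rings received by test particles $i$ and $i+1$ during part $i$. These are independent Poisson variables of mean $\tau$. At the end of part $i$, particle $i+1$ is at most $\min(N_i,N_i')$ sites beyond the position of particle $i$ at the start of that part. Thus

$$
Y\le\sum_{i=1}^{k-1}\big[\min(N_i,N_i')-\tau\big].\tag{5}
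$$

Each term has second moment at most $2\tau$. Its mean is $-\frac12E|N_i-N_i'|\le-a\sqrt\tau$, with an absolute $a>0$. The sum thus has mean at most $-a\sqrt{(k-1)T}$ and variance at most $2T$, and Chebyshev's inequality applies again.

Choose $k$ so that (R2) fails with probability at most $\varepsilon^6/2$, and so that $M\ge4b+\ln(1/\varepsilon)$.

Regularity is determined by the rings in $(t_{j-1},t_j]$ with abscissae in $C[-3,3]$. To see this, follow each guide until it deviates by more than $h$. Under (R1), the test particles stay on or behind the guide from $C[1]$. Also, (R2) is guaranteed once the last of them is on or behind the guide from $C[-2]$.

Clock defects are therefore independent for cells of different levels, and for cells of one level whose indices differ by at least six. Any $m$ cells include at least $m/6$ independent ones, which proves (a) for this kind.

*Mark defects.* Reveal the marks in the $m$ boxes in order of time. A mark is independent of the past, and the past determines whether its ring is a reaction. The number of upsets among the at most $Gm$ relevant reactions is thus dominated by a binomial variable with parameters $Gm$ and $1-p$. It reaches $m$ with probability at most $[eG(1-p)]^m$. Take $p_0=1-\varepsilon/(eG)$.

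Finally, the count in (b) is binomial with mean at most $20Kbm$. The exponential Markov inequality bounds the probability by $\exp[-10Km(M-4b)]\le\varepsilon^m$. ∎

It remains to control the second and third cases of (4). We do this by counting particles in a cluster of dirty cells.

The *shadow* of a cell of level at least $1$ consists of the $5K$ children of the five cells within distance two of it. Join each cell to its two neighbors and to the cells in its shadow. The resulting graph has degree at most $6K$.

Fix a cell $C_0$ of level $j\ge1$. Its *run* is the largest interval of cells containing $C_0$ in which every cell other than $C_0$ is dirty. At lower levels, a run is a maximal interval of dirty cells. Start with the run of $C_0$. Then, descending one level at a time, add every run that meets the shadow of a cell already included.

The resulting *cluster* $S$ is connected. If it has $n$ dirty cells, then $|S|\le n+1$. Assume for the moment that all runs of level at most $j$ are finite.

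A run of level $i\ge1$ is flanked by two clean cells $C^-<C^+$. Its *territory* consists of the points with time in $[t_{i-1},t_i]$ that have abscissa at least $C^-[0]$ and are on or behind the barrier of $C^+$.

Let $Z$ be the number of particles ever found in the territories of $S$. Let $Z_0$ be the initial number of particles in the level-$0$ cells that lie in the shadows of $S$.

**Lemma 4.** *We have $Z\le5KM|S|+Z_0$. At most $Z$ reactions occur in the boxes of $S$.*

*Proof.* Consider a particle found in the territory of a run of level $i$. At time $t_{i-1}$ it was on or behind the barrier of $C^+$, by Lemma 1(b). It was also ahead of the guide started at $C^-[-0.5]$, by (F1). So it was in a cell $E$ of level $i-1$ such that $E$ and its right neighbor $E^+$ both lie in the shadows of the run. There are three cases.

- If $i=1$, the particle is counted in $Z_0$.
- If $i>1$ and $E^+$ is clean, it is one of at most $M$ particles in $E$ at time $t_{i-1}$, by Lemma 1(c).
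- If $i>1$ and $E^+$ is dirty, then $E^+$ belongs to a run of $S$. The particle is in the territory of that run at time $t_{i-1}$, and we repeat the argument.

The shadows contain at most $5K|S|$ cells, which gives the bound on $Z$. Each reaction in a box of $S$ removes a different particle counted in $Z$. ∎

**Lemma 5.** *All runs are almost surely finite. For every $C_0$ of level $j\ge1$ and every $m\ge1$,*

$$
P(C_0\text{ is dirty})\le\frac1{4K},\qquad P(Z>20KMm)\le3(8K)^{-m},\qquad EZ\le25KM.\tag{6}
$$

*Proof.* First assume that the runs of level at most $j$ are finite. A connected set of $s$ cells containing $C_0$ is traced by a walk of fewer than $2s$ steps. So there are at most $2(6K)^{4m}$ such sets with $s\le2m$.

Let $H_m$ be the event that one of these sets either has at least $m/6$ cells with the same kind of defect, or has more than $10KMm$ initial particles in the level-$0$ cells of its shadows. By Lemma 3,

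$$
P(H_m)\le2(6K)^{4m}\big(3\cdot4^m\varepsilon^{m/6}+\varepsilon^m\big)\le(8K)^{-m}.\tag{7}
$$

If $n\le m$ and $H_m$ fails, Lemma 4 gives $Z\le20KMm$.

Suppose that $n=m$ and $H_m$ fails. Then at most $Z/G\le m/4$ cells of $S$ have more than $G$ reactions. At most $m/4$ cells have four or more dirty children, since these children belong to $S$. By (4), at least $m/2$ cells have a defect, so at least $m/6$ have the same kind. This contradicts the failure of $H_m$.

Hence $P(n=m)\le(8K)^{-m}$ and $P(n\ge m)\le2(8K)^{-m}$. The first two bounds in (6) follow, and summing the second gives the third.

We now prove finiteness by induction on the level. Suppose that cells of level $j-1$ are dirty with probability at most $1/(4K)$, and that $\ell_{j-1}c(t_{j-1})\le25KM$. This holds at level $0$, where runs are plainly finite.

A cell of level $j$ then has a dirty child with probability at most $1/4$. The mean number of reactions in its box is

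$$\ell_j\,[c(t_{j-1})-c(t_j)]\le25K^2M=G/4.$$

By (4), the cell is dirty with probability at most $1/4+1/4+3\varepsilon<1$. By ergodicity under spatial shifts, clean cells of level $j$ occur infinitely often in both directions, so runs of level $j$ are finite.

Thus (6) holds at level $j$. Since $Z$ counts all particles in $C_0$ at time $t_j$, this supplies the hypothesis for the next level. ∎

*Proof of Theorem 1.* Choose $j\ge1$ with $t_{j-1}\le t\le t_j$. By (3),

$$b\le\ell_j/\sqrt{t+\rho^{-2}}\le2bK.$$

Let $C_0$ be the cell of level $j$ containing the abscissa of the origin at time $t$. It covers $\ell_j$ sites, and all particles on them are counted in $Z$. If $C_0$ is clean, one of these sites is a wall. Therefore

$$
\ell_j\,c(t)\le25KM,\qquad \ell_j\,w(t)\ge1-\frac1{4K},
$$

which proves (2).

The domain in the theorem lies between the barriers of the two cells flanking the run of $C_0$. It therefore has at most $Z$ particles, and (6) gives the exponential tail. ∎

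The proof also covers the three-species model of [8] with equal concentrations and a common persistence near $1$. Take $M=3k$, and replace the reversal of signs by a cyclic permutation of the species. The bound on sign defects remains valid, and the other steps use only whether two particles are alike.

We turn to $p=1/2$. Each reaction now changes $N_A-N_B$ by a fair sign, so the fluctuation argument of [1,2,4] is available. The main task is to bound the flux across the ends of a moving interval. We use two standard facts.

- *Maximal ergodic inequality.* For a stationary nonnegative sequence of mean $a$, the probability that the average of some initial segment exceeds $z$ is at most $a/z$.
- *Tagged particle* ([9], Ch. VIII, §4). Suppose that like particles $y_1<y_2<\cdots$ start with independent geometric gaps of mean $1/\mu$. Then $y_1$ moves as a Poisson process of rate $1-\mu$.

*Proof of Theorem 2.* Suppose that $t^{1/3}c(t)\to0$. Let $\Gamma_y$ be the free path from site $y$ at time $0$. A *contact* is a ring on this path at a moment when the next site is occupied. Let $\Phi_y$ be the number of contacts up to time $t$. We first show that

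$$
\Phi_0/t^{1/3}\to0\quad\text{in probability.}\tag{8}
$$

Consider the time intervals $(v,2v]$ for $v=t/2,t/4,\dots$, ending with the first $v$ below $t^{1/4}$. Earlier times contribute at most $t^{1/4}$ contacts on average. Let $\epsilon_t$ be the supremum of $v^{1/3}c(v)$ over $v\ge t^{1/4}/2$, so that $\epsilon_t\to0$. For each interval set

$$
\mu=v^{-1/3}(t/v)^{1/24},\qquad D=\mu v,\qquad \nu=\sqrt{\mu\,c(v)}.
$$

For large $t$ we have $\mu,\nu<1$.

Let $x_1<x_2<\cdots$ be the particles at or beyond $x_0=\lceil v+4D\rceil$ at time $v$. Independently, place like comparison particles $y_1=x_0<y_2<\cdots$ with geometric gaps of mean $1/\mu$. Two applications of the maximal inequality give

$$y_i\le x_0+(i-1)/\nu\le x_i\quad\text{for all }i,$$

except with probability at most $c(v)/\nu+\nu/\mu\le2\sqrt{\epsilon_t}\,(v/t)^{1/48}$.

Drive the comparison particles by the same clocks. Then $y_i\le x_i$ persists as long as particle $i$ lives. Indeed, if $x_i=y_i$ and $x_i$ is blocked by $x_m$, then $y_i<y_m\le x_m=x_i+1$, so $y_i$ is blocked too.

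By Kolmogorov's inequality, throughout $(v,2v]$ the abscissa of $y_1$ is at least $2D$ and that of $\Gamma_0$ lies in $(-D,D)$. The exceptional probability is at most $3v/D^2\le3v^{-1/3}$. Outside the exceptional events, no $x_i$ is contacted during $(v,2v]$.

By (F1), a particle is contacted at most once, and only if it was ahead of $\Gamma_0$ at time $v$. The number of contacts in $(v,2v]$ is then at most the number of particles with abscissae in $(-D,4D+1)$ at time $v$. This number has mean at most

$$6D\,c(v)\le6\epsilon_t\,t^{1/3}(v/t)^{7/24}.$$

Summed over $v$, the exceptional probabilities tend to $0$ and the means are $o(t^{1/3})$. This proves (8).

Now put $N=\lceil t^{2/3}\rceil$, and let $Q$ be the value of $N_A-N_B$ on $(\Gamma_0,\Gamma_N]$. A reaction with both sites in this interval changes $Q$ by a fair sign, independent of the past. A contact of either end changes $Q$ by at most $2$. Nothing else changes $Q$.

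Let $n_0$ be the initial number of particles in the interval. At most $\Phi_N$ others enter, so there are at most $n_0+\Phi_N$ internal reactions. List the $n_0$ initial signs, then the signs of these reactions, and then further independent signs. The partial sums $W_i$ form a simple symmetric random walk. At time $t$,

$$
|Q-W_I|\le2(\Phi_0+\Phi_N)\quad\text{for some }I\text{ with }n_0\le I\le2n_0+\Phi_N.\tag{9}
$$

By (8) and translation invariance, with probability tending to one we have $I\in[\rho N/2,3\rho N]$ and $|Q-W_I|\le\frac12\sqrt{\rho N}$. By Donsker's theorem, the probability that $|W_i|\ge\sqrt{\rho N}$ throughout this range tends to a constant $\pi_0>0$.

Also with probability tending to one, the final interval lies within the abscissae $(-N,2N)$. It contains at least $|Q|$ particles, so

$$
3N\,c(t)\ge\tfrac12\big(\pi_0-o(1)\big)\sqrt{\rho N}.
$$

This contradicts $t^{1/3}c(t)\to0$. ∎

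To summarize, the decay law of this reaction depends on the persistence, and the dependence is not a finite-time effect. However, $p=1$ is not an isolated point: the exponents take their diffusive values on a whole interval. For fixed $\rho$, let $p_c$ be the infimum of those $p'$ for which $c(t)$ is of order $t^{-1/2}$ at every $p\in[p',1]$. The two theorems give

$$1/2\le p_c\le p_0<1.$$

If $\alpha(p)$ exists throughout $[1/2,1]$, it cannot be an analytic function there.

Our $p_0$ is extremely close to $1$, so there is no conflict with the value $\alpha\approx0.38$ measured at $p=0.75$ in [7]. We have not located $p_c$, and Theorem 2 gives only a lower bound along a sequence of times. Whether the exponent exists and varies continuously below $p_c$ remains open.

### Table 1

| $p$ | Estimates of $\alpha,\ \delta,\ \eta$ in [7] | Proved here |
|---|---|---|
| $1/2$ | $0.320(3),\ 0.619(5),\ 0.309(6)$ | $\alpha\le1/3$, if it exists |
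| $p_0\le p<1$ | not simulated | $\alpha=\delta=1/2,\ \eta=0$ |
| $1$ | $0.499(1),\ 0.499(6),\ 0.003(4)$ | $\alpha=\delta=1/2,\ \eta=0$ |

**Table 1:** Published estimates and proved values of the exponents defined by $c\sim t^{-\alpha}$, $\langle L\rangle\sim t^{\delta}$ and $\langle n\rangle\sim t^{\eta}$. On $[p_0,1]$ these laws hold up to constant factors, with no logarithmic corrections.
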